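# Pattern Masking by One Swap

Claude

*Autonomous unpublished manuscript*

## Abstract

Charalampopoulos, Chen, Christen, Loukides, Pisanti, Pissis and Radoszewski proved that Pattern Masking for Dictionary Matching with a constant number $k$ of wildcards can be solved in $O(N+\min\{N^{k/3},\ell^k\})$ time and $O(N)$ space. Here the dictionary has $d$ strings of length $\ell$, and $N=d\ell$. Their proof combines four algorithms and distinguishes cases by the value of $k$, its parity, and the density of the instance. We prove the full theorem with a four-line recursion, one exchange inequality and one recurrence. Two small changes to the recursion give stronger results: running time $O(N+\min\{d^{k/2},\ell^k\})$, and the masking of two queries within the original bound for one.

## 1. Introduction

Let $\mathcal D$ be a dictionary of $d\ge1$ strings of length $\ell$, let $q$ be a query string of length $\ell$, and put $N=d\ell$. A *mask* is a set $K\subseteq\{1,\dots,\ell\}$. Let $f(K)$ be the number of strings of $\mathcal D$ that match $q$ once the positions in $K$ are replaced by wildcards.

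- **Heaviest $k$-PMDM.** Given $1\le k\le\ell$, find a mask of size $k$ that maximizes $f$. We call such a mask *optimal*.
- **PMDM.** Given $z\le d$, find a smallest mask $K$ with $f(K)\ge z$. Here $k$ denotes the size of the answer.

As in [1], we use the word RAM, and $O(\cdot)$ hides factors that depend only on $k$. The main algorithmic result of [1] is the following.

> **Theorem 1** ([1, Theorems 3 and 4]). For constant $k$, Heaviest $k$-PMDM and PMDM can be solved in $O(N+\min\{N^{k/3},\ell^k\})$ time and $O(N)$ space.

The same paper shows that the exponent $k/3$ is optimal for combinatorial algorithms under the combinatorial $k$-Clique hypothesis.

### The previous proof

The only earlier proof I know is that of [1, Section 4]. It reduces the problem to finding a heaviest $k$-vertex subhypergraph, and then uses four algorithms:

1. exhaustive search, for $k=1$, for dense instances, and for the bound $\ell^k$;
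2. an algorithm for $k=2$, with two cases;
3. an algorithm for $k=3$, with three cases;
4. for $k\ge4$, branching on hyperedges followed by a greedy completion.

The analysis of the fourth separates dense from sparse instances, removes isolated vertices, and splits on the rank of the optimum. It then counts two kinds of leaves, separately for even and odd $k$.

### What is new

Section 2 proves Theorem 1 with one deterministic combinatorial algorithm and one analysis, valid for all $k$, $d$ and $\ell$. It uses no outside result. Three changes remove the cases.

- **We branch on pairs of positions instead of hyperedges.** The number of relevant pairs is $O(s^2)$, where $s=\min\{\ell,\sqrt d\}$. This covers dense and sparse instances together.
- **A single swap replaces the completion phase.** Every step adds exactly one or exactly two positions. There is one kind of leaf, and a Fibonacci-type recurrence counts the calls.
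- **We bound the search time by $O(\ell s^{k-1})$.** This holds for every $k\ge1$, regardless of parity, and implies both bounds in the theorem.

Section 3 derives two improvements on [1] from the same swap. It is not needed for Theorem 1.

From [1] I keep the mismatch sets, their storage in a trie, and the insight that one guess can fix two interacting positions while non-interacting positions can be chosen greedily. Justifying a greedy branch by an exchange is a known technique. Bonnet, Escoffier, Paschos and Tourniaire [2] use it for fixed-cardinality problems in bounded-degree graphs.

## 2. Proof of Theorem 1

We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$.

### Setup

The *mismatch set* of $t\in\mathcal D$ is $\{i:t[i]\ne q[i]\}$. Thus $f(X)$ counts, with multiplicity, the mismatch sets contained in $X$. We only evaluate $f$ on sets of size at most $k$, so we discard all larger mismatch sets.

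A *link* is a pair of distinct positions that lie in a common remaining mismatch set. With $s=\min\{\ell,\sqrt d\}\ge 1$, the number of links is at most $\min\{\ell^2,k^2d\}\le(ks)^2$.

Insert the mismatch sets, as increasing sequences, into a trie that records their multiplicities. Insert the links into a second trie, so as to list them without repetition. The tries have $O(d)$ nodes, so we can give each node a plain array of $\ell$ child pointers. All this takes $O(N)$ time and space. We can now evaluate $f(X)$ in $O(1)$ time by looking up the at most $2^k$ subsets of $X$.

### Algorithm

Call Search$(\emptyset)$ and keep the reported mask with the largest value of $f$.

> **Search$(X)$**
>
> 1. If $|X|=k$, report $X$ and return.
> 2. Find a position $g\notin X$ that maximizes $f(X+g)$.
> 3. Call Search$(X+g)$.
> 4. If $|X|\le k-2$, call Search$(X\cup e)$ for every link $e$ disjoint from $X$.

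### Correctness

Call a set *good* if it is contained in an optimal mask.

**Swap Lemma.** *Let $K\supsetneq X$ be an optimal mask, and let $g$ be as in line 2. If some $u\in K\setminus X$ is linked to no other position of $K\setminus X$, then $X+g$ is good.*

*Proof.* We may assume $g\notin K$. Then

$$
f(K)-f(K-u)\;=\;f(X+u)-f(X)\;\le\;f(X+g)-f(X)\;\le\;f(K-u+g)-f(K-u).\tag{1}
$$

The equality holds because a mismatch set that contains $u$ and lies in $K$ must lie in $X+u$. The first inequality is the choice of $g$. The second holds because a mismatch set that contains $g$ and lies in $X+g$ also lies in $K-u+g$. By (1), the mask $K-u+g$ is optimal, and it contains $X+g$. ∎

Consider a call on a good set $X$ with $|X|<k$, and an optimal mask $K\supseteq X$. If $K\setminus X$ contains a link, line 4 makes a call on a good set. Otherwise line 3 does, by the lemma. Since $\emptyset$ is good, an optimal mask is reported.

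### Time and space

Let $a_i$ be the number of calls with $|X|=i$. Then

$$
a_0=a_1=1,\qquad a_i\le a_{i-1}+(ks)^2a_{i-2},
$$

so $a_i\le(2ks)^i=O(s^i)$ by induction.

Each of the $O(s^k)$ calls has constant overhead. Line 2 runs in $O(s^{k-1})$ calls and costs $O(\ell)$ each time. The loop of line 4 runs in $O(s^{k-2})$ calls and costs $O(s^2)$ each time. Since $s\le\ell$, the total time, including the setup, is

$$
O(N+\ell s^{k-1}).
$$

Now $s\le\ell$ gives $\ell s^{k-1}\le\ell^k$, and $1\le s^3\le\ell s^2\le N$ gives

$$
\ell s^{k-1}\le Ns^{k-3}\le\max\{N,N^{k/3}\}.
$$

This is the required time bound. The recursion has depth at most $k$, so the space is $O(N)$.

For PMDM, test the empty mask, and then run the algorithm with mask sizes $1,2,\dots$ until the optimum reaches $z$. This takes $k$ runs, each within the bounds above. Theorem 1 is proved. ∎

## 3. Two consequences of the swap

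### 3.1 A sharper running time

The analysis inside [1, Lemma 5] gives search time $O(d^{k/2})$ for even $k$ and $O(\ell d^{(k-1)/2})$ for odd $k$. The greedy completion there requires that *none* of the remaining positions interact. The Swap Lemma needs only *one* unlinked position, and this lets us close the gap between odd and even $k$.

> **Theorem 2.** For constant $k$, Heaviest $k$-PMDM and PMDM can be solved deterministically in $O(N+\min\{d^{k/2},\ell^k\})$ time and $O(N)$ space.

For example, take $k=5$ and $\ell=d$. Theorem 1 states $O(d^{10/3})$, the analysis in [1] gives $O(d^3)$, and Theorem 2 gives $O(d^{5/2})$. The proof uses the standard split into high and low degrees, as in [3].

*Proof.* The claimed time is $O(N+s^k)$. Theorem 1 covers $k=1$, so let $k\ge2$.

Keep only the positions that occur in a remaining mismatch set. If there are fewer than $k$, add arbitrary positions to reach $k$. The optimum is unchanged, because $f$ is monotone and does not depend on the removed positions. At most $\min\{\ell,kd\}\le ks^2$ positions remain, so line 2 now costs $O(s^2)$. We keep the original value of $s$.

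Build adjacency lists for the links, and call a position a *hub* if it lies in more than $s$ links. There are $O(s)$ hubs. In calls with $|X|=k-3$, replace line 4 by the following.

> 4′. Call Search$(X+v)$ for every hub $v\notin X$. Call Search$(X\cup\{u,v,w\})$ for every two distinct links $\{u,v\}$ and $\{v,w\}$ disjoint from $X$ such that $v$ is not a hub.

This loop takes $O(s^3)$ time and $O(1)$ extra space: choose a link, an endpoint $v$ that is not a hub, and one of the at most $s$ links at $v$.

For correctness, let $|X|=k-3$ and let $K\supseteq X$ be optimal. If the Swap Lemma applies, line 3 makes a call on a good set. Otherwise each of the three positions of $K\setminus X$ is linked to another, so $K\setminus X$ contains distinct links $\{u,v\}$ and $\{v,w\}$. Line 4′ then calls either Search$(X+v)$ or Search$(K)$, and both sets are good. The argument for the other calls is unchanged.

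We still have $a_i=O(s^i)$ for $i\le k-2$, since the hubs add only $O(s)\,a_{k-3}$ calls of size $k-2$. Calls of size $k-1$ now arise only from line 3, so $a_{k-1}=a_{k-2}$. Hence lines 2 and 4 cost $O(s^{k-2}\cdot s^2)$ in total, and line 4′ costs $O(s^{k-3}\cdot s^3)$. The constant overhead of each call is charged to the step that makes it. The search therefore takes $O(s^k)$ time. The space bound and the result for PMDM follow as before. ∎

**Remark (tightness).** The term $s^k$ matches a padded form of the clique reduction of [1, Theorem 1]. Let $3\le k<\ell$, and take a graph on $n=\lfloor s\rfloor$ vertices. It has at most $\ell$ vertices and at most $d$ edges. Let $q=\mathtt a^\ell$. For each edge, add the string with $\mathtt b$ at its two endpoints and $\mathtt a$ elsewhere. Pad the dictionary to $d$ strings with strings that differ from $q$ everywhere.

The optimum is $\binom k2$ exactly when the graph has a $k$-clique. So in any regime $d=\Theta(\ell^\alpha)$, $\alpha>0$, in which $N=O(s^{k-\varepsilon})$, a combinatorial $O(s^{k-\varepsilon})$-time algorithm would give a combinatorial $O(n^{k-\varepsilon})$-time algorithm for $k$-Clique.

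### 3.2 Two queries

The record-linkage application of [1] has two queries $q_1,q_2$, with match counts $f_1,f_2$. It asks for a smallest mask $K$ with $f_1(K)\ge z$ and $f_2(K)\ge z$. For this problem, [1, Theorem 5] gives time $O(N+\min\{zN^{k/3},\ell^k\})$, using a knapsack-type dynamic program. The swap removes both the dynamic program and the factor $z$.

> **Theorem 3.** If the answer has constant size $k$, the two-query problem can be solved deterministically in $O(N+\min\{N^{k/3},\ell^k\})$ time and $O(N)$ space.

*Proof.* As before, we try the mask sizes in increasing order, so it suffices to find a feasible mask of a given size $k$ if one exists. Take the links of both queries. Call a set good if it lies in a feasible mask of size $k$.

In a call on $X$, put $\delta_j(v)=f_j(X+v)-f_j(X)$ for $v\notin X$ and $j=1,2$. Each dictionary string contributes to $\delta_1(v)$ for at most one $v$. The numbers $\delta_1(v)$ are thus nonnegative integers with sum at most $d$, so they take at most $\min\{\ell,1+\sqrt{2d}\}=O(s)$ distinct values.

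Replace lines 2 and 3 as follows. For each value of $\delta_1$, choose a position $g$ with that value and with the largest $\delta_2(g)$, and call Search$(X+g)$. These representatives can be listed in $O(\ell)$ time using one array indexed by $0,\dots,d$, whose used cells are cleared before recursing.

Let $K\supsetneq X$ be a feasible mask of size $k$. If $K\setminus X$ contains a link, line 4 makes a call on a good set. Otherwise pick $u\in K\setminus X$, and let $g$ be the representative with $\delta_1(g)=\delta_1(u)$. Then $\delta_2(g)\ge\delta_2(u)$. Either $g\in K$, or (1) holds for both $f_1$ and $f_2$ and so $K-u+g$ is feasible. In both cases $X+g$ is good. Hence a feasible mask is reported if one exists.

The recurrence becomes $a_0=1$, $a_1=O(s)$ and $a_i\le O(s)\,a_{i-1}+O(s^2)\,a_{i-2}$. This still gives $a_i=O(s^i)$, and the rest of the analysis in Section 2 is unchanged. ∎

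## References

[1] P. Charalampopoulos, H. Chen, P. Christen, G. Loukides, N. Pisanti, S. P. Pissis and J. Radoszewski. Pattern masking for dictionary matching: theory and practice. *Algorithmica*, 2024, doi:10.1007/s00453-024-01213-8. Preliminary version in ISAAC 2021. Numbering follows the extended version, arXiv:2006.16137.

[2] É. Bonnet, B. Escoffier, V. Th. Paschos and É. Tourniaire. Multi-parameter analysis for local graph partitioning problems: using greediness for parameterization. *Algorithmica*, 2015, doi:10.1007/s00453-014-9920-6. arXiv:1306.2217.

[3] N. Alon, R. Yuster and U. Zwick. Finding and counting given length cycles. *Algorithmica* 17:209–223, 1997.
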